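\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}[defin]{Example}
\newtheorem{remar}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemm}[defin]{Lemma}
\newtheorem{cor}[defin]{Corollary}

\newcommand{\z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}
\numberwithin{equation}{section}

\begin{document}

\title{Decisive Bratteli--Vershik models for actions of countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Downarowicz and Karpel characterized the zero-dimensional homeomorphisms which have a decisive Bratteli--Vershik model, that is, a model whose Vershik map has only one prolongation. We extend their theorem from $\z$ to every countably infinite group. An action on the Cantor set has a decisive model if and only if the points with infinite orbits are dense. No freeness, amenability or finite generation is assumed. The model can be chosen so that its tail-invariant measures are exactly the invariant measures of the action if and only if the action admits comparison, hence always when the group is amenable. We also characterize, on arbitrary compact zero-dimensional spaces, the actions having a model which is decisive for each generator separately. For $\z$ this last result is the original theorem.
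\end{abstract}

\maketitle

\section{Introduction}

Herman, Putnam and Skau \cite{HPS} showed that a minimal homeomorphism of the Cantor set can be recovered from an ordered Bratteli diagram. Such Bratteli--Vershik models were later built for aperiodic homeomorphisms by Medynets \cite{Me}, and for all zero-dimensional homeomorphisms by Shimomura \cite{S1}. The Vershik map is only partially defined, however, and outside the minimal case one diagram may fit many different systems. Downarowicz and Karpel \cite{DK} called a diagram \emph{decisive} when its Vershik map extends to exactly one homeomorphism. They proved that a system has a decisive model precisely when the closure of its aperiodic points is the whole space or omits a single periodic orbit. Shimomura \cite{S2} gave another proof and showed that, when the aperiodic points are dense, the minimal paths can be made to meet each orbit at most once and each minimal set exactly once. Factor maps between models were described in \cite{GHO}.

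All these results concern one homeomorphism. Here we ask the same question for an action of an arbitrary countably infinite group $G$. The order on the edges records where the old towers sit inside a new one. For a general group this information is recorded by labelling the edges with elements of $G$. We call the resulting object a \emph{$G$-diagram}. It carries a partially defined Vershik map $\Phi_g$ for each $g\in G$, and ordered diagrams correspond to $\z$-diagrams whose towers are indexed by intervals. The details are in the Preliminaries.

\begin{defin}\label{dec}
A $G$-diagram is \emph{decisive} if exactly one action of $G$ by homeomorphisms of the path space extends all the maps $\Phi_g$. An action conjugate to one obtained in this way is \emph{Bratteli--Vershikizable}.
\end{defin}

For $\z$, decisiveness comes from density of the domain of the Vershik map. Since $\Phi_g$, for $g\neq e$, is never defined at a fixed point of $g$, one might expect topological freeness to be the right condition in general. It is not. We prove that a Cantor action is Bratteli--Vershikizable if and only if the points with infinite orbits are dense, however large their stabilizers are. In particular, a diagram can determine the action of an element whose Vershik map is nowhere defined. The reason is that continuity also fixes the value of $\Phi_g$ on the boundary of its domain, and the group law then propagates this information.

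One also wants to read the invariant measures from the diagram. We show that a decisive model can be chosen with the correct measures exactly when the action admits comparison. Comparison was proved by Downarowicz and Zhang \cite{DZ} for groups of locally subexponential growth, and recently by Glasner and Liu \cite{GL} for all amenable groups. For other groups it can fail, even in minimal actions \cite{BP}.

Several ingredients have earlier sources. Bratteli diagrams with group labels appear, for other purposes, in \cite{Ma1,EP}. Our tilings are the elementary subgroupoids of \cite{Ma2}. For free minimal $\z^d$-actions, nested towers with the correct invariant measures are due to Forrest \cite{F} and Phillips \cite{Ph}. For free actions of amenable groups, the connection between comparison and F\o lner towers was established in \cite{DZ,KS}. The agreement of tail classes with orbits on a residual set, which we obtain along the way, is a form of the generic hyperfiniteness theorem of \cite{SWW}. To our knowledge, uniqueness of the prolongation has not been studied for groups other than $\z$.

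\section{Preliminaries}

Throughout, $G$ is a countably infinite group with unit $e$. A \emph{system} $(X,G)$ is an action $\alpha$ of $G$ by homeomorphisms of a nonempty compact zero-dimensional metric space $X$, and we write $gx$ for $\alpha_g(x)$. A point is \emph{periodic} if its orbit is finite, \emph{aperiodic} otherwise, and \emph{free} if its stabilizer is trivial. All measures are Borel probability measures unless stated otherwise.

A Bratteli diagram $B$ has finite nonempty levels $V_0=\{v_0\},V_1,V_2,\dots$ and finite edge sets $E_1,E_2,\dots$. As in \cite{DK}, an edge of $E_k$ has its source in $V_k$ and its target in $V_{k-1}$, every vertex is a target, and every vertex except $v_0$ is a source. The path space $X_B$ consists of the sequences $x=(a_1,a_2,\dots)$ with $a_k\in E_k$ such that the target of $a_{k+1}$ is the source of $a_k$. We denote this vertex by $v_k(x)$. The topology is the product topology. Paths which agree from some level on form a \emph{tail class}.

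\begin{defin}
Let every edge $a$ carry a label $\lambda(a)\in G$. The label of a finite path $(a_1,\dots,a_k)$ is $\lambda(a_1)\cdots\lambda(a_k)$. We call $B$ a \emph{$G$-diagram} if, for each vertex $v$, different paths joining $v$ to $v_0$ have different labels. The set $S_v$ of these labels is the \emph{shape} of $v$, with $S_{v_0}=\{e\}$.
\end{defin}

Let $\lambda_k(x)$ be the label of the first $k$ edges of $x\in X_B$.

\begin{defin}
The \emph{Vershik map} $\Phi_g$ sends $x$ to $y$ if, for some $k$, the paths $x$ and $y$ have the same edges in $E_j$ for all $j>k$, and $\lambda_k(y)=g\lambda_k(x)$.
\end{defin}

If this holds for $k$, it holds for all larger indices, so $y$ is unique. The domain of $\Phi_g$ is the open set of those $x$ for which $g\lambda_k(x)\in S_{v_k(x)}$ for some $k$. A \emph{prolongation} is an action $\beta$ of $G$ by homeomorphisms of $X_B$ such that $\beta_g$ extends $\Phi_g$ for every $g$. The diagram is a \emph{model} of $(X,G)$ if some prolongation is conjugate to $\alpha$. We then identify $X_B$ with $X$, so that $\alpha$ itself is a prolongation. A model is \emph{weakly decisive} if all its prolongations are conjugate. A measure is \emph{tail-invariant} if every $\Phi_g$ preserves it. Equivalently, finite paths with a common source define cylinders of equal measure.

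Let $\Sigma$ generate $G$. A set $S\subset G$ is \emph{$\Sigma$-connected} if it is connected in the graph with edges $\{s,\sigma s\}$, where $s\in G$ and $\sigma\in\Sigma$. A model is \emph{$\Sigma$-decisive} if for each $\sigma\in\Sigma$ the map $\Phi_\sigma$ extends to exactly one homeomorphism of $X_B$. Such a model is decisive.

\begin{remar}\label{z}
Let $G=\z$ and $\Sigma=\{1\}$. In an ordered diagram, label an edge $a$ by the number of finite paths to $v_0$ which start at the source of $a$ with an edge smaller than $a$. The shapes are then intervals, and $\Phi_1$ is the usual Vershik map. Conversely, if all shapes are intervals, each is a disjoint union of translates of intervals from the previous level. This orders the edges, and again $\Phi_1$ is the Vershik map. For these diagrams, both Definition~\ref{dec} and $\Sigma$-decisiveness coincide with decisiveness in the sense of \cite{DK}.
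\end{remar}

Following \cite{DZ}, we say that $(X,G)$ \emph{admits comparison} if the following holds. Whenever clopen sets $A,A'$ satisfy $\mu(A)<\mu(A')$ for all invariant measures $\mu$, there is a locally constant $\gamma\colon A\to G$ such that $x\mapsto\gamma(x)x$ maps $A$ injectively into $A'$. We allow $A'=\emptyset$, so comparison implies that an invariant measure exists.

Finally, a group is not a finite union of cosets of subgroups of infinite index (B.~H.~Neumann \cite{N}). Applying this to the sets $\{h:ha=b\}$, each of which is empty or a coset of a stabilizer, gives the next lemma.

\begin{lemm}\label{neu}
Let $G$ act on a set, and let $A,F$ be finite subsets. If all points of $A$ have infinite orbits, then $hA\cap F=\emptyset$ for some $h\in G$.
\end{lemm}

\section{Formulation of the main results}

The hypothesis of the first theorem holds, in particular, for every action on the Cantor set.

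\begin{thm}\label{main}
Let $G$ be any countably infinite group, and let $(X,G)$ have no isolated periodic points. The following are equivalent:
\begin{enumerate}[(1)]
\item $(X,G)$ is Bratteli--Vershikizable;
\item $(X,G)$ has a weakly decisive model;
\item the aperiodic points are dense in $X$.
\end{enumerate}
In this case there is a decisive model in which the points whose tail class is their whole orbit form a residual set.
\end{thm}

\begin{thm}\label{meas}
Let $X$ be the Cantor set and let the aperiodic points of $(X,G)$ be dense. There is a decisive model whose tail-invariant measures are exactly the $G$-invariant measures if and only if $(X,G)$ admits comparison.
\end{thm}

By \cite[Theorem A]{GL}, every action of a countably infinite amenable group on a nonempty compact zero-dimensional space admits comparison. That theorem is used only for the next statement.

\begin{cor}
If $G$ is amenable, every Cantor action of $G$ with dense aperiodic points has a decisive model whose tail-invariant measures are exactly the invariant measures of the action.
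\end{cor}

Two further results allow isolated periodic points. Given a generating set $\Sigma$, let $\Gamma$ be the graph whose vertices are the isolated points of $X$, with an edge labelled $\sigma$ from $x$ to $\sigma x$ for each $\sigma\in\Sigma$. A walk may cross edges in either direction. Its \emph{value} is the product $\sigma_n^{\pm1}\cdots\sigma_1^{\pm1}$ of the labels crossed, which carries the first vertex of the walk to the last.

\begin{thm}\label{gen}
A system $(X,G)$ has a $\Sigma$-decisive model if and only if
\begin{enumerate}[(i)]
\item the points which are free or isolated form a dense set, and
\item one can delete from $\Gamma$ at most one edge with each label so that every remaining closed walk has value $e$.
\end{enumerate}
The model can then be chosen with $\Sigma$-connected shapes.
\end{thm}

For $G=\z$ and $\Sigma=\{1\}$, free means aperiodic, and (ii) says that there is at most one isolated periodic orbit. By Remark~\ref{z}, this case of Theorem~\ref{gen} is the main theorem of \cite{DK}.

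\begin{prop}\label{fin}
Suppose that the set $I$ of isolated periodic points is finite and nonempty. Then $(X,G)$ is Bratteli--Vershikizable if and only if the closure of the aperiodic points is $X\setminus I$ and the finite system $(I,G)$ is Bratteli--Vershikizable.
\end{prop}

The condition on $I$ cannot be replaced by the requirement that $I$ be one orbit; see Example~\ref{exfin}. For systems with infinitely many isolated periodic points we settle $\Sigma$-decisiveness, but we do not have a criterion for decisiveness in the sense of Definition~\ref{dec}.

\section{Systems of tilings}

We fix a system $(X,G)$. The following notion takes the place of the markers used in \cite{DK}.

\begin{defin}
A \emph{tiling} is a locally constant map $L$ from $X$ to the finite subsets of $G$ such that, for every $x\in X$,
\begin{enumerate}[(L1)]
\item $e\in L(x)$;
\item $L(hx)=L(x)h^{-1}$ for all $h\in L(x)$;
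\item the map $h\mapsto hx$ is injective on $L(x)$.
\end{enumerate}
We write $L\le L'$ if $L(x)\subset L'(x)$ for all $x$.
\end{defin}

The \emph{classes} $[x]=L(x)x$ partition $X$. For $A\subset X$, let $[A]$ be the union of the classes meeting $A$. We call $A$ \emph{saturated} if $[A]=A$. If $A$ is clopen, so is $[A]$.

A \emph{castle} for $L$ is a finite family of \emph{towers} $(S,D)$, where $D$ is a nonempty clopen set on which $L$ equals $S$, such that the \emph{floors} $sD$ ($s\in S$) of all the towers partition $X$. There are castles whose floors refine any given finite clopen partition. Indeed, a sufficiently small clopen neighborhood $D$ of $x$ gives a tower $(L(x),D)$ with disjoint floors, each inside one atom of the partition. The union of these floors is saturated. Cover $X$ by finitely many such towers, remove from each base the points covered by the preceding towers, and discard empty bases.

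\begin{lemm}\label{model}
Let $L_0\le L_1\le\cdots$ be tilings with $L_0\equiv\{e\}$. Then $(X,G)$ has a model such that
\begin{equation}\label{LS}
L_k(x)=S_{v_k(x)}\lambda_k(x)^{-1}\qquad(k\ge0,\ x\in X).
\end{equation}
Conversely, for every model this formula defines an increasing sequence of tilings.
\end{lemm}

\begin{proof}
Choose castles $\{(S_v,D_v):v\in V_k\}$ for $L_k$, starting with $(\{e\},X)$. For $k\ge1$, let the floors have diameters less than $1/k$ and refine the floors of the preceding castle. For $w\in V_k$ and $v\in V_{k-1}$, draw an edge from $w$ to $v$ with label $\lambda$ for each $\lambda\in S_w$ such that $\lambda D_w\subset D_v$.

We claim that $S_w$ is the disjoint union of the sets $S_v\lambda$ over these edges. Fix $y\in D_w$. For such an edge,
$$S_v=L_{k-1}(\lambda y)\subset L_k(\lambda y)=S_w\lambda^{-1}.$$
Conversely, let $s\in S_w$. The floor $sD_w$ lies in exactly one floor $tD_v$. Then $t^{-1}\in L_{k-1}(sy)\subset S_ws^{-1}$, so $\lambda=t^{-1}s$ belongs to $S_w$ and $\lambda D_w\subset D_v$. Uniqueness of $(v,t)$ gives disjointness, and the claim follows.

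By induction, the paths from $w$ to $v_0$ correspond bijectively to the floors $sD_w$, the path with label $s$ corresponding to $sD_w$. Infinite paths correspond to nested sequences of floors, which gives a homeomorphism $X_B\to X$. Formula \eqref{LS} follows from (L2).

Suppose that $x\in sD_v$ with $v\in V_k$, and that $gs\in S_v$. Then $gx\in gsD_v$. If the next edge of $x$ comes from $w$ and has label $\lambda$, then $x\in s\lambda D_w$ and $gx\in gs\lambda D_w$, so $gx$ has the same next edge. Repeating this argument gives $\Phi_gx=gx$. Thus $\alpha$ is a prolongation. The converse statement follows directly from the definition of $\Phi_g$.
\end{proof}

Put $L_\infty(x)=\bigcup_kL_k(x)$. This map also satisfies (L1)--(L3). The tail class of $x$ is $L_\infty(x)x$, and $\dom\Phi_g=\{x:g\in L_\infty(x)\}$. The prolongations of the model are the actions $\beta$ on $X$ satisfying
\begin{equation}\label{prol}
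\beta_hx=hx\quad\text{whenever }h\in L_\infty(x).
\end{equation}
From now on we work with sequences of tilings. They are enlarged by the following operation.

\begin{lemm}\label{glue}
Let $L$ be a tiling, let $D$ be a clopen set meeting each class at most once, and let $\gamma\colon D\to G$ be locally constant with $\gamma(y)y\notin[D]$ for all $y\in D$. There is a tiling $L'\ge L$ whose classes arise by attaching $[y]$ to $[\gamma(y)y]$ for every $y\in D$. It satisfies $\gamma(y)\in L'(y)$ for $y\in D$, and it equals $L$ on all classes not involved.
\end{lemm}

\begin{proof}
For $z\notin[D]$ put
$$L'(z)=L(z)\cup\bigcup L(y)\gamma(y)^{-1}s,$$
the union being over all $s\in L(z)$ and $y\in D$ with $\gamma(y)y=sz$. The map $h\mapsto hz$ sends the sets in this formula bijectively onto the distinct classes $[z]$ and $[y]$. Moreover, $L'(sz)=L'(z)s^{-1}$ for $s\in L(z)$.

For $x\in[D]$ there is a unique $u\in L(x)$ with $y=ux\in D$. Put $L'(x)=L'(\gamma(y)y)\gamma(y)u$. Then $L'(hz)=L'(z)h^{-1}$ for all $z\notin[D]$ and $h\in L'(z)$, which gives (L1)--(L3) everywhere. The formulas show that $L'\ge L$ and $\gamma(y)\in L'(y)$. Since $L$ and $\gamma$ are locally constant with finitely many values and $D$ is clopen, $L'$ is locally constant.
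\end{proof}

If $hy\notin[y]$, the lemma applies with $\gamma\equiv h$ and any sufficiently small clopen neighborhood $D$ of $y$. We take $D$ so small that $hD$ also meets each class at most once, and call this \emph{gluing along $h$ at $y$}. It changes $L$ only on $[D]\cup[hD]$, and
\begin{equation}\label{loc}
L'(y')=L(y')\cup L(hy')h\qquad(y'\in D).
\end{equation}

\section{Proof of the main theorem}\label{secmain}

The implication (1)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(3) is proved in Section~\ref{secweak}. Here we prove (3)$\Rightarrow$(1) and the last assertion.

The idea is to select pairs $(h,p)$ for which $h$ will never enter $L_\infty(p)$, but will enter $L_\infty(y)$ for points $y$ arbitrarily close to $p$. Every prolongation then satisfies $\beta_hp=hp$. Unlike the elements of $L_\infty(p)$, the elements selected in this way are not restricted by (L3).

\begin{proof}[Proof of (3)$\Rightarrow$(1) in Theorem~\ref{main}]
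Let $J$ be the set of isolated points, all of which are aperiodic, and let $O=X\setminus\overline J$. The set $O$ is open and invariant, it contains no isolated points, and $O\cup J$ is dense.

At every moment of the construction we have a tiling $L$ and a finite set $\Pi$ of \emph{reserved pairs} $(h,p)$, where $h\in G$ and $p\in O$ is aperiodic. We start with $L\equiv\{e\}$ and $\Pi=\emptyset$, and maintain two conditions:
\begin{enumerate}[(a)]
\item $hp\notin[p]$ for each $(h,p)\in\Pi$;
\item only finitely many isolated points have classes with more than one element.
\end{enumerate}
Let $Z$ be the union of the current classes $[p]$ and $[hp]$ over $(h,p)\in\Pi$. It is a finite saturated subset of $O$.

We glue along $h$ at $y$ only when $y\in O\cup J$ and $y,hy\notin Z$. We use $D=\{y\}$ if $y\in J$. If $y\in O$, we use a set $D\subset O$ such that $D$ and $hD$ miss $Z$. Such a gluing does not change the classes in $Z$ and affects only finitely many isolated points, so it preserves (a) and (b). There are four kinds of tasks.

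\smallskip
\emph{Task A$(g,U)$, for $g\in G$ and a nonempty clopen $U\subset O$.} Choose an aperiodic $p\in U$. Its orbit is infinite, so there is $h$ with $hgp\notin[p]\cup[gp]$. Add $(hg,p)$ and $(h,gp)$ to $\Pi$. Condition (a) still holds.

\smallskip
\emph{Task B$(h,p,k)$, for $(h,p)\in\Pi$ and $k\ge1$.} The condition $hy\notin[y]$ is open in $y$ and holds at $p$. Since $p$ is not isolated and $Z$ is finite, there is $y\in O$ within distance $1/k$ of $p$ such that $hy\notin[y]$ and $y,hy\notin Z$. Glue along $h$ at $y$.

\smallskip
\emph{Task C$(g,U)$, for $g\in G$ and $U$ a nonempty clopen subset of $O$ or a singleton in $J$.} The set $U'=U\setminus(Z\cup g^{-1}Z)$ is open and nonempty. If $gy\notin[y]$ for some $y\in U'$, glue along $g$ at $y$ with $D\subset U'$. Otherwise do nothing. In both cases, $gy\in[y]$ now holds on a nonempty open subset of $U$.

\smallskip
\emph{Task D$(g,x,y)$, for $g\in G$ and $x,y\in J$ with $y\ne gx$.} Let $F$ consist of $x$, $y$ and all isolated points whose classes have more than one element. By (b) and Lemma~\ref{neu}, there is $h$ such that $hgx,hy\notin F$. These are two distinct points with one-element classes. Hence we can glue along $hg$ at $x$, and then along $h$ at $y$. Afterwards $hg\in L(x)$ and $h\in L(y)$.

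\smallskip
There are countably many tasks of kinds A, C and D, and we arrange them in a sequence. In step $k$ we perform the $k$th of them, followed by B$(h,p,k)$ for all pairs $(h,p)$ reserved so far. Let $L_k$ be the resulting tiling. Lemma~\ref{model} gives a model, and we show that it is decisive.

Let $\beta$ be a prolongation. For a reserved pair $(h,p)$, the tasks B provide points $y_k\to p$ with $h\in L_\infty(y_k)$. By \eqref{prol} and continuity, $\beta_hp=hp$. For $p$ and $h$ chosen in A$(g,U)$ we therefore have
$$\beta_h(\beta_gp)=\beta_{hg}p=hgp=\beta_h(gp),$$
so $\beta_gp=gp$. Thus $\beta_g=\alpha_g$ on a dense subset of $O$.

Now let $x\in J$. The point $y=\beta_gx$ is isolated. If $y\ne gx$, then the element $h$ chosen in D$(g,x,y)$ satisfies
$$hy=\beta_hy=\beta_{hg}x=hgx,$$
a contradiction. Hence $\beta_g=\alpha_g$ on a dense subset of $X$, and $\beta=\alpha$.

Finally, by the tasks C, for each $g$ the set $\{y:gy\in L_\infty(y)y\}$ contains a dense open set. The intersection of these sets over $g\in G$ is residual, and it consists of the points whose tail class is their orbit.
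\end{proof}

\section{Weak decisiveness}\label{secweak}

Density of the aperiodic points is invariant under conjugacy. The next proposition therefore gives (2)$\Rightarrow$(3) and completes the proof of Theorem~\ref{main}.

\begin{prop}
If $(X,G)$ has no isolated periodic points, then every model of $(X,G)$ has a prolongation with dense aperiodic points.
\end{prop}

\begin{proof}
Let $(L_k)$ be the tilings of the model, and let $W$ be the complement of the closure of the aperiodic points. This set is open and invariant, and it contains no isolated points. We may assume that it is nonempty.

By a \emph{cell} we mean a set $TD$, where $T\subset G$ is finite, $e\in T$, and $D\subset W$ is nonempty and clopen, such that the floors $tD$ are disjoint and
\begin{equation}\label{cell}
Gy=Ty,\qquad L_\infty(ty)t\subset T\qquad(y\in D,\ t\in T).
\end{equation}
A cell is clopen and invariant. Its base $D$ may be replaced by any nonempty clopen subset.

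We first show that each nonempty open $U\subset W$ contains the base of a cell. The function $y\mapsto|Gy|$ is finite and lower semicontinuous on $U$. By the Baire theorem we can shrink $U$ so that this function is bounded. Passing to the open set where it attains its maximum, we may assume that it is constant, say equal to $n$. Choose $y_0\in U$ maximizing $\sum_{z\in Gy}|L_\infty(z)|$, an integer which is at most $n^2$ by (L3).

Pick one point $uy_0$ in each tail class contained in $Gy_0$, with $u=e$ for the class of $y_0$. Let $T$ be the union of the sets $L_\infty(uy_0)u$. Then $t\mapsto ty_0$ is a bijection from $T$ onto $Gy_0$, and \eqref{cell} holds at $y_0$. For $y$ near $y_0$ the $n$ points $ty$ are distinct, so $Gy=Ty$. Also $L_\infty(ty)\supset L_\infty(ty_0)$ for all $t\in T$, and maximality forces equality. Hence every small clopen neighborhood of $y_0$ is the base of a cell.

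Enumerate $G$ as $g_1,g_2,\dots$ and the nonempty clopen subsets of $W$ as $U_1,U_2,\dots$. In step $j$, do nothing if $U_j$ meets a cell chosen earlier. Otherwise choose a cell $T_jD_j$ with $D_j\subset U_j$, and a point $y_j\in D_j$. Shrink $D_j$ around $y_j$ so that the floors have diameters less than $1/j$ and each of $g_1,\dots,g_j$ permutes the floors. This is possible because the element $t'\in T_j$ defined by $g_ity=t'y$ depends locally constantly on $y$. The chosen cells are disjoint, and their union is dense in $W$.

The stabilizer $H_j$ of $y_j$ has finite index, so it is infinite. The shift action of $H_j$ on $\{0,1\}^{H_j}$ has dense aperiodic points, for instance those with finite nonempty support. Since $D_j$ is a Cantor set, we can transfer this action to an action $\rho_j$ on $D_j$. For $g\in G$ and $t\in T_j$, write $gt=t'\eta$ with $t'\in T_j$ and $\eta\in H_j$, and put
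$$\beta_g(ty)=t'\rho_j(\eta)y\qquad(y\in D_j).$$
This is the action induced from $\rho_j$, so it is an action of $G$ on $T_jD_j$ with dense aperiodic points. Outside the chosen cells put $\beta=\alpha$.

Let $g=g_i$. On a cell with index $j\ge i$, the maps $\alpha_g$ and $\beta_g$ permute the floors in the same way, so they differ by less than $1/j$. Thus $\beta_g$ is the uniform limit of the continuous maps which agree with it on finitely many cells and with $\alpha_g$ elsewhere. Consequently $\beta$ is an action by homeomorphisms.

If $y\in D_j$, $t\in T_j$ and $g\in L_\infty(ty)$, then $gt\in T_j$ by \eqref{cell}. So $\eta=e$ and $\beta_g(ty)=gty$. Hence $\beta$ is a prolongation. Its aperiodic points include those of $\alpha$ and a dense subset of each chosen cell, so they are dense in $X$.
\end{proof}

\section{Invariant measures}

Fix a clopen set $A$ and $g\in G$, and let $f=1_A-1_{gA}$. The \emph{weight} of a finite set $C\subset X$ is $w(C)=\sum_{x\in C}f(x)$. A tiling is \emph{$\eps$-balanced} if $|w(C)|\le\eps|C|$ for each of its classes $C$.

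Suppose that a finite measure $\mu$ is preserved by each of the maps $x\mapsto hx$ restricted to $\{x:h\in L(x)\}$. Then
\begin{equation}\label{avg}
\int\frac{w([x])}{|[x]|}\,d\mu(x)=\int f\,d\mu .
\end{equation}
To see this, take a castle for $L$ on whose floors $f$ is constant, and note that the floors of each tower have equal measures.

\begin{lemm}\label{bal}
If $(X,G)$ admits comparison, then for every tiling $L$ and every $\eps>0$ there is an $\eps$-balanced tiling $L'\ge L$.
\end{lemm}

\begin{proof}
Let $b\ge1$ bound the absolute weights of the classes of $L$, and fix an integer $M\ge2b/\eps$.

\smallskip
\emph{Step 1: cancelling weights of opposite signs.} This step adapts the greedy matching used in \cite{DZ} to show that weak comparison implies comparison. Let $h_1,h_2,\dots$ list every element of $G$ infinitely often. We define tilings $L=L^0\le L^1\le\cdots$. Given $L^{n-1}$, put $h=h_n$ and consider the clopen set
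$$P=\{x:w([x])>0>w([hx])\}.$$
Write $P$ as a union of clopen sets $P_1,\dots,P_r$ such that each of $P_j$ and $hP_j$ lies in one floor of a castle for $L^{n-1}$. Put
$$D_0=\emptyset,\qquad D_j=D_{j-1}\cup\Bigl(P_j\setminus\bigl([D_{j-1}]\cup h^{-1}[hD_{j-1}]\bigr)\Bigr),\qquad D=D_r.$$
Each of $D$ and $hD$ meets every class at most once, and no class meets both. Every $x\in P$ satisfies $x\in[D]$ or $hx\in[hD]$. Let $L^n$ be given by Lemma~\ref{glue} with $\gamma\equiv h$. Each new class joins one class of positive weight to one of negative weight. So all weights remain in $[-b,b]$, and classes of weight zero never change.

Write $[x]_n$ for the class in $L^n$. The limit
$$\varphi(x)=\lim_n\frac{w([x]_n)}{|[x]_n|}$$
exists, since either the class eventually stops changing, or its size tends to infinity and the limit is $0$. We cannot have $\varphi(x)>0>\varphi(hx)$. Indeed, both classes would eventually stop changing, while one of them would grow at every late step with $h_n=h$.

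Thus $\varphi\ge0$ on the invariant Borel set $Y=G\{\varphi>0\}$. If $\mu$ is an invariant measure, so is the finite measure $\mu|_Y$. By \eqref{avg} and bounded convergence,
$$\int_Y\varphi\,d\mu=\int_Yf\,d\mu=0.$$
Hence $\mu\{\varphi>0\}=0$, and in the same way $\mu\{\varphi<0\}=0$.

Call a class \emph{large} if it has at least $M$ points. Call a smaller class \emph{neutral} if its weight is zero, and \emph{bad} otherwise. The union $Q_n$ of the bad classes of $L^n$ is clopen. These sets decrease, and their intersection lies in $\{\varphi\ne0\}$. By Dini's theorem on the compact set of invariant measures, we can fix $n$ such that $\mu(Q_n)<1/(4M^2)$ for every invariant $\mu$.

\smallskip
\emph{Step 2: absorbing the bad classes.} Take a castle for $L^n$ with $f$ constant on the floors, so that all classes in one tower are of the same kind. Let $R$ consist of one floor from each bad tower. Let $F$ consist of one floor from each neutral tower and $\lfloor m/M\rfloor$ floors from each large tower with $m$ floors. Every class which is not bad has a proportion at least $1/(2M)$ of its points in $F$. So, for every invariant $\mu$,
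$$\mu(F)\ge\frac{1-\mu(Q_n)}{2M}>\frac1{4M}>M\mu(R).$$
Apply comparison $M$ times, each time removing the previous images of $R$ from $F$. We obtain locally constant maps $\gamma_1,\dots,\gamma_M\colon R\to G$ such that $(i,x)\mapsto\gamma_i(x)x$ is injective with values in $F$.

Let $R'$ be the clopen set of those $x\in R$ for which some $\gamma_i(x)x$ lies in a large class. For $x\in R'$ put $\gamma(x)=\gamma_i(x)$, with the least such $i$. For $x\in R\setminus R'$, the points $\gamma_i(x)x$ lie in neutral classes, and we put $\gamma(\gamma_i(x)x)=\gamma_i(x)^{-1}$ for all $i$. The domain of $\gamma$ is clopen. It meets each class at most once, because a neutral class has only one point in $F$. It misses the large classes and the bad classes meeting $R\setminus R'$. So Lemma~\ref{glue} applies and gives a tiling $L'\ge L^n$, whose classes are of three types:
\begin{itemize}
\item a large class of size $m$ with at most $m/M$ bad classes attached, of absolute weight at most $b(1+m/M)\le2bm/M\le\eps m$;
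\item a bad class with $M$ neutral classes attached, of absolute weight at most $b\le\eps M$;
\item an unchanged neutral class.
\end{itemize}
Thus $L'$ is $\eps$-balanced.
\end{proof}

To combine this lemma with Section~\ref{secmain}, we must keep the reserved pairs apart.

\begin{lemm}\label{sep}
Let $(X,G)$ admit comparison, let $L$ be a tiling, let $Z$ be a finite $L$-saturated set of aperiodic points, and let $0<\eps\le1$. There is a $2\eps$-balanced tiling $L''\ge L$ such that different $L$-classes contained in $Z$ lie in different $L''$-classes.
\end{lemm}

\begin{proof}
Take $L'$ from Lemma~\ref{bal}. Consider an orbit $Gx$ meeting $Z$. Let $C_1,\dots,C_r$ be the $L$-classes in $Z\cap Gx$, and let $N_0$ be the union of the $L'$-classes which meet them. The orbit is infinite, so we can choose disjoint finite $L'$-saturated sets $N_1,\dots,N_r\subset Gx\setminus N_0$, each with at least $2|Z|/\eps$ points. Partition $N=N_0\cup\dots\cup N_r$ into the $L$-saturated sets
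$$K_1=(N_0\cup N_1)\setminus(C_2\cup\dots\cup C_r),\qquad K_i=N_i\cup C_i\quad(2\le i\le r).$$
Each $K_i$ contains $C_i$ and $N_i$, and differs from an $L'$-saturated set by at most $|Z|$ points. Since $|f|\le1$,
$$|w(K_i)|\le\eps(|K_i|+|Z|)+|Z|\le2\eps|K_i|.$$

Pick a point $ux$ in each $L'$-class contained in $N$, and let $T$ be the union of the sets $L'(ux)u$. Then $t\mapsto tx$ is a bijection from $T$ onto $N$, and $L'(tx)t\subset T$ for $t\in T$. Let $T_i\subset T$ correspond to $K_i$. Choose a clopen neighborhood $D$ of $x$ such that the sets $tD$ are disjoint and $L$, $L'$ and $f$ are constant on each of them. Do this for each of the finitely many orbits meeting $Z$, with neighborhoods so small that the resulting sets $TD$ are disjoint. These sets are $L'$-saturated.

Put $L''(ty)=T_it^{-1}$ for $t\in T_i$ and $y\in D$, and put $L''=L'$ elsewhere. This is a $2\eps$-balanced tiling having each $K_i$ as a class. For $t\in T_i$ we have $L(ty)t=L(tx)t\subset T_i$, because $K_i$ is $L$-saturated. Hence $L''\ge L$.
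\end{proof}

\begin{proof}[Proof of Theorem~\ref{meas}]
Assume comparison. In the construction of Section~\ref{secmain} we now have $J=\emptyset$, so condition (b) is vacuous. Add to the list one task for each triple $(A,g,n)$, with $A$ clopen, $g\in G$ and $n\ge1$. It consists in applying Lemma~\ref{sep} to the current $L$ and $Z$, with $f=1_A-1_{gA}$ and $\eps=1/n$. This preserves (a), so the other tasks can still be performed and the resulting model is decisive.

If $\mu$ is tail-invariant, then \eqref{avg} gives $|\mu(A)-\mu(gA)|\le2/n$ for all $A$, $g$ and $n$. So $\mu$ is $G$-invariant. Every $G$-invariant measure is clearly tail-invariant.

The converse is a standard compactness argument. Take a model in which every tail-invariant measure is $G$-invariant, and clopen sets $A,A'$ with $\mu(A)<\mu(A')$ for all invariant $\mu$. For large $k$, both sets are unions of cylinders of length $k$, which are the floors of the towers of level $k$. Suppose that for infinitely many $k$ some tower has at least as many floors in $A$ as in $A'$. Take the uniform measure on one $L_k$-class in that tower. It gives equal mass to the floors of any one tower of level at most $k$. So an accumulation point $\mu$ of these measures is tail-invariant and satisfies $\mu(A)\ge\mu(A')$, a contradiction.

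Hence, for some $k$, every tower of level $k$ has fewer floors in $A$ than in $A'$. Matching floors within each tower gives the required map $\gamma$.
\end{proof}

\section{Isolated periodic orbits}

\begin{proof}[Proof of Theorem~\ref{gen}]
Let $J$ be the set of all isolated points and let $O=X\setminus\overline J$.

Suppose that we have a $\Sigma$-decisive model. For $\sigma\in\Sigma$, let $U_\sigma$ be the complement of the closure of $\dom\Phi_\sigma$. If $U_\sigma$ had at least two points, it would contain two isolated points or a clopen Cantor set. There would then be a homeomorphism $\psi\ne\mathrm{id}$ supported in $U_\sigma$, and $\alpha_\sigma\circ\psi$ would be a second extension of $\Phi_\sigma$. So $U_\sigma$ is empty or consists of one isolated point.

By (L2), if a walk in the orbit of $x$ starts at $x$ and crosses, in either direction, only edges from $z$ to $\sigma z$ with $\sigma\in L_\infty(z)$, then its value belongs to $L_\infty(x)$. If the walk is closed, its value is $e$ by (L3). Deleting from $\Gamma$ the edge labelled $\sigma$ which starts in $U_\sigma$, for each $\sigma$ with $U_\sigma\ne\emptyset$, proves (ii).

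Next, each $\dom\Phi_\sigma\cap O$ is open and dense in $O$. By the Baire theorem, the points of $O$ whose orbits lie in all these domains are dense in $O$. Such a point $x$ has $L_\infty(x)=G$, so it is free. This proves (i).

Conversely, assume (i) and (ii), and let $\Gamma'$ be the graph left after the deletion. Starting with $L\equiv\{e\}$, we build tilings such that every $L(x)$ is $\Sigma$-connected and, for $x\in J$, consists of values of walks in $\Gamma'$ starting at $x$. We enumerate two kinds of tasks:
\begin{itemize}
\item an edge of $\Gamma'$, from a point $y$ to $\sigma y$;
\item a pair $(\sigma,U)$ with $U\subset O$ nonempty and clopen, for which we choose a free point $y\in U$ using (i).
\end{itemize}
In either case, if $\sigma y=hy$ with $h\in L(y)$, then $h=\sigma$, by (ii) or by freeness. Thus either $\sigma\in L(y)$ and we do nothing, or $\sigma y\notin[y]$ and we glue along $\sigma$ at $y$. We use $D=\{y\}$ in the first case and $D\subset U$ in the second. By \eqref{loc} and (L2), both required properties of $L$ are preserved.

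The model given by Lemma~\ref{model} has $\Sigma$-connected shapes. For each $\sigma$, the closure of $\dom\Phi_\sigma$ omits at most one point of $X$. Two bijections which agree outside one point are equal, so $\alpha_\sigma$ is the only homeomorphism extending $\Phi_\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fin}]
We may assume that $X\ne I$. Both $I$ and $X\setminus I$ are clopen and invariant. A sequence of tilings of $X$ restricts to each of them, and a prolongation on one of them extends by $\alpha$ on the other. So if $X$ has a decisive model, both parts do. Theorem~\ref{main}, applied to $X\setminus I$, gives the necessity of the conditions.

Conversely, use the tilings of a decisive model on $I$, and those of Section~\ref{secmain} on $X\setminus I$. Let $O$ and $J$ refer to $X\setminus I$, and let $\beta$ be a prolongation on $X$. As before, $\beta=\alpha$ on $O$. For $x\in J$, the tasks D give
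\begin{equation}\label{alt}
\beta_gx=gx\quad\text{or}\quad\beta_gx\in I\qquad(g\in G).
\end{equation}
By the tasks C, the tail class of every point of $J$ is its $\alpha$-orbit, so its $\beta$-orbit is infinite.

Fix $x\in J$ and $g\in G$. Lemma~\ref{neu}, applied to $\beta$, gives $h$ such that neither $\beta_h(\beta_gx)$ nor $\beta_h(gx)$ belongs to $I$. By \eqref{alt}, both points equal $hgx$, so $\beta_gx=gx$. Therefore $\beta=\alpha$ on $X\setminus I$. It follows that $\beta$ preserves $I$, where it equals $\alpha$ by decisiveness.
\end{proof}

\section{Examples}

\begin{example}
Let $T$ be a minimal homeomorphism of the Cantor set, and let $\z^2$ act by $(m,n)x=T^mx$. No point is free, so by Theorem~\ref{gen} there is no $\Sigma$-decisive model for any $\Sigma$. In every model the map $\Phi_{(0,1)}$ has empty domain, by (L3). Nevertheless all orbits are infinite, so the action has a decisive model. The diagram forces $(0,1)$ to act as the identity, although its Vershik map is not defined at any point.
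\end{example}

\begin{example}
For every $G$, the full shift on $\{0,1\}^G$ has dense free points. By Theorem~\ref{gen} it has a decisive model with connected shapes, for any choice of generators. If $G$ is amenable, it also has a decisive model whose tail-invariant measures are precisely the shift-invariant measures.
\end{example}

\begin{example}\label{exfin}
The exception for one periodic orbit in \cite{DK} does not carry over to other groups, in either direction.

First, let $\z^2$ act transitively on a two-point set $\{x,y\}$. In any model, $L_\infty(x)$ is $\{0\}$, or $\{0,u\}$ with $ux=y$. In the first case every action is a prolongation. In the second case $u\notin2\z^2$, so two different homomorphisms $\z^2\to\z/2\z$ send $u$ to $1$, and both define prolongations. Thus this single periodic orbit is not Bratteli--Vershikizable.

Second, the group $\mathbb Q$ has no proper subgroup of finite index, so it can act on a finite set only trivially. Every finite system of $\mathbb Q$ is therefore Bratteli--Vershikizable. By Proposition~\ref{fin}, a Bratteli--Vershikizable action of $\mathbb Q$ may have any finite number of isolated fixed points.
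\end{example}

\begin{thebibliography}{SWW}

\bibitem[BP]{BP} P.~Boldrini and A.~Prasad, \emph{Topologically free minimal actions without dynamical comparison}, arXiv:2607.01896.

\bibitem[DK]{DK} T.~Downarowicz and O.~Karpel, \emph{Decisive Bratteli--Vershik models}, Studia Math. 247 (2019); arXiv:1704.04447.

\bibitem[DZ]{DZ} T.~Downarowicz and G.~Zhang, \emph{The comparison property of amenable groups}, arXiv:1712.05129.

\bibitem[EP]{EP} A.~El Kacimi and R.~Parthasarathy, \emph{Skew-product for group-valued edge labellings of Bratteli diagrams}, arXiv:math/0506304.

\bibitem[F]{F} A.~Forrest, \emph{A Bratteli diagram for commuting homeomorphisms of the Cantor set}, Internat. J. Math. 11 (2000).

\bibitem[GL]{GL} E.~Glasner and C.~Liu, \emph{Comparison and almost finiteness for actions of amenable groups}, arXiv:2609.23702.

\bibitem[GHO]{GHO} N.~Golestani, M.~Hosseini and H.~Yahya Oghli, \emph{Topological factoring of zero dimensional dynamical systems}, arXiv:2307.01156.

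\bibitem[HPS]{HPS} R.~H.~Herman, I.~F.~Putnam and C.~F.~Skau, \emph{Ordered Bratteli diagrams, dimension groups and topological dynamics}, Internat. J. Math. 3 (1992).

\bibitem[KS]{KS} D.~Kerr and G.~Szab\'o, \emph{Almost finiteness and the small boundary property}, Comm. Math. Phys. 374 (2020).

\bibitem[Ma1]{Ma1} H.~Matui, \emph{Finite order automorphisms and dimension groups of Cantor minimal systems}, J. Math. Soc. Japan 54 (2002).

\bibitem[Ma2]{Ma2} H.~Matui, \emph{Homology and topological full groups of \'etale groupoids on totally disconnected spaces}, Proc. London Math. Soc. 104 (2012).

\bibitem[Me]{Me} K.~Medynets, \emph{Cantor aperiodic systems and Bratteli diagrams}, C. R. Math. Acad. Sci. Paris 342 (2006).

\bibitem[N]{N} B.~H.~Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954).

\bibitem[Ph]{Ph} N.~C.~Phillips, \emph{Crossed products of the Cantor set by free minimal actions of $\z^d$}, Comm. Math. Phys. 256 (2005); arXiv:math/0208085.

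\bibitem[S1]{S1} T.~Shimomura, \emph{Bratteli--Vershik models and graph covering models}, Adv. Math. 367 (2020); arXiv:1603.03940.

\bibitem[S2]{S2} T.~Shimomura, \emph{Refinement of Bratteli--Vershik models}, arXiv:2010.02617.

\bibitem[SWW]{SWW} D.~Sullivan, B.~Weiss and J.~D.~M.~Wright, \emph{Generic dynamics and monotone complete $C^*$-algebras}, Trans. Amer. Math. Soc. 295 (1986).

\end{thebibliography}

\end{document}
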